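# Optimal probe frequencies for resonator quality factor measurements: the precision limit and protocols that reach it

Claude

*Autonomous unpublished manuscript*

## Abstract

The internal quality factor $Q_i$ of a superconducting resonator is usually obtained from a circle fit to a frequency sweep. Baity et al. improved this measurement with a homophasal point distribution (HPD), which spaces the data evenly around the circle. Here we determine the smallest error that any choice of probe frequencies, powers and dwell times can give, adaptive choices included, and we construct protocols that reach it. The solution covers every coupling strength and impedance mismatch, and an unknown background of any polynomial order. At equal drive power, three frequencies are optimal for a constant background and are up to three times faster than the HPD. At equal peak photon number, the limit is at least 2.3 times faster than the HPD for every resonator. When frequency noise dominates, where the HPD was found to offer no benefit, the advantage grows without bound. A closed formula replaces the fit and cancels the polynomial background exactly. All results are analytical.

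## I. Introduction

Resonator loss measurements guide the choice of materials for superconducting qubits. They are slow, because the loss from two-level systems (TLS) must be measured at low photon number. The standard analysis is a diameter-corrected circle fit [1,2], which separates the loaded quality factor $Q_l$ into internal and coupling parts, $Q_l^{-1}=Q_i^{-1}+\mathrm{Re}\,Q_c^{-1}$.

The placement of the data points also matters. Coakley et al. studied uniform grids for scalar data [3]. Baity et al. [4] introduced the HPD and reported smaller errors and less background bias than a linear sweep gives. They found no error reduction when frequency noise dominates, and they left open a formal theory of the information in a sweep. The HPD has since been adopted in materials studies [5]. Other recent work has improved the fitting algorithm [6], or has calibrated the coupling and background at high power so that one tone suffices at low power [7,8]. To our knowledge, the best possible protocol for a measurement that must determine all of its own parameters has not been found.

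We solve this problem by reducing it to the extrapolation of a polynomial to a complex point, for which several tools already exist. Deng et al. describe the resonance by a pole and a zero [9]. Hoel and Levine found the optimal weights for polynomial extrapolation [10], and Bos et al. extended the theory to complex points [11]. The associated extremal polynomials were studied by Freund and Ruscheweyh [12], and with weights by Freund [13]. Our estimator is a root-finding step by rational interpolation [14]. We claim no novelty for these tools. What is new is the reduction, the precision limits, and the resulting protocols. Everything needed is derived in the appendices.

## II. Modeling

We use the notch resonator model of Refs. [2,4],

$$
S=a\,e^{i\alpha-2\pi i f\tau}\left[1-\frac{d\,e^{i\phi}}{1+2iQ_l(f/f_r-1)}\right],\qquad d=\frac{Q_l}{|Q_c|}. \tag{1}
$$

Appendix A lists the variables. Let $x=2(f-f_r)/\Delta f_r$, where $\Delta f_r=f_r/Q_l$. This coordinate is fixed by the true parameter values. The bracket in Eq. (1) equals $(x-z)/(x-p)$, with pole $p=i$ and zero

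$$
z=\xi+i\eta,\qquad \xi=d\sin\phi,\qquad \eta=1-d\cos\phi=Q_l/Q_i>0 . \tag{2}
$$

The imaginary part of the zero is thus the internal linewidth $f_r/Q_i$ in units of $\Delta f_r$. Its relative error is that of $Q_i$, apart from the error of $f_r$, which is smaller by a factor of order $1/Q_l$. Two distances will recur:

$$
|z-i|=d,\qquad |z+i|\equiv D=\sqrt{d^2+4\eta}.
$$

For $\phi=0$, $D=1+Q_l/Q_i$.

To allow for an imperfect background, we write

$$
S(x)=\frac{x-z}{G(x)},\qquad G(x)=(x-p)\,b(x), \tag{3}
$$

where $b$ is an unknown complex polynomial of degree at most $m$. The case $m=0$ is Eq. (1) with known delay. The case $m=1$ includes an unknown amplitude slope and, to first order, an unknown delay. We write $m=-1$ when $b$ is a calibrated constant, and we set $n=m+2$. Statistical errors are evaluated at a background that is flat, with $|b|=1/a$, although the experimenter does not know this.

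A protocol consists of $N$ readings of equal duration. Reading $\nu$ is taken at detuning $x_\nu$ and relative power $P_\nu$, both of which may depend on earlier readings. It carries independent Gaussian noise of standard deviation $\sigma_n/\sqrt{P_\nu}$ in each quadrature. The photon number during the reading is proportional to $P_\nu/(1+x_\nu^2)$. We consider two budgets,

$$
\mathbb E\sum_{\nu=1}^N P_\nu\,(1+x_\nu^2)^{k-2}\le N,\qquad k=2\ \text{or}\ 1. \tag{4}
$$

The **power budget** ($k=2$) limits the mean drive power. The **photon budget** ($k=1$) limits the mean photon number to the on-resonance value of a sweep with $P=1$. The latter is the relevant one when TLS saturation limits the drive. Our protocols use $P=(1+x^2)^{2-k}$, so they hold either the power or the photon number constant. Compensating the drive for detuning in this way is familiar from cavity optomechanics.

Now let the parameters change slightly. At a flat background $S'(x)=G(z)/G(x)^2$, and Eq. (3) gives

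$$
q(x)\equiv-\frac{\delta S(x)}{S'(x)}=\frac{\delta z\,G(x)+(x-z)\,\delta G(x)}{G(z)} . \tag{5}
$$

Here $\delta G$ is any polynomial of degree at most $m+1$. Therefore $q$ is an arbitrary complex polynomial of degree at most $n$, and $q(z)=\delta z$. **Measuring the internal loss amounts to extrapolating a polynomial from real frequencies to the complex point $z$.**

Since $|S'|=ad/(1+x^2)$, one reading measures $q(x)$ with noise $\sigma_0(1+x^2)/\sqrt P$ per quadrature, where $\sigma_0=\sigma_n/(ad)$. For our choice of powers, this noise is $\sigma_0W(x)$ with $W=(1+x^2)^{k/2}$.

We describe each protocol by an error factor $M$, defined through

$$
\frac{\sigma_{Q_i}}{Q_i}=\frac{\sigma_n}{a\,d\,\eta\sqrt N}\,M. \tag{6}
$$

The time needed to reach a given error is proportional to $M^2$. Lower bounds on $M$ hold at every $N$ for all locally unbiased estimators. Attained values refer, as usual, to the limiting normal distribution at large $N$.

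## III. Measurement Protocols

For every $m\ge k-2$, and so for every unknown background, all protocols obey

$$
M\ge D^k \tag{7}
$$

(Appendix B).

The optimal protocols use only $n+1$ frequencies, or nodes, $x_0>\dots>x_n$. Define

$$
\omega(x)=\prod_j(x-x_j),\qquad c_j=\frac1{\omega'(x_j)},\qquad \ell_j(z)=\frac{c_j\,\omega(z)}{z-x_j}.
$$

The $\ell_j$ are the Lagrange interpolation polynomials. Spend a fraction

$$
w_j\propto|\ell_j(z)|\,W(x_j) \tag{8}
$$

of the time at node $j$, and average the readings there to obtain $S_j$. Then compute

$$
\hat z=\frac{\sum_j c_jx_j/S_j}{\sum_j c_j/S_j}. \tag{9}
$$

For $m=-1$, replace $1/S_j$ by $1/S_j-b$. Equation (9) keeps its form when laboratory frequencies replace the $x_j$. It then returns a complex frequency $\hat f_z$, and $Q_i=f_r/(2\,\mathrm{Im}\hat f_z)$. A short pilot sweep supplies the approximate parameters needed to set the nodes, powers and dwell times.

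Table I gives the optimal nodes in every case.

**Table I.** Optimal protocols. The first three rows are optimal over all real frequencies (Appendix C). The last is optimal within a span $\Delta F=X\Delta f_r$ centered on the zero, $|x-\xi|\le X$, for any $X>0$ (Appendix D).

| Budget | Background | Nodes | Minimum $M$ |
|---|---|---|---|
| power | $m=0$ | roots of $(x^2-1)(x-\xi)=2\eta x$ | $D^2$ |
| photon | $m=-1$ | roots of $x(x-\xi)=\eta$ | $D$ |
| power | $m=-1$ | $\pm h$, defined in Appendix C | Eq. (C1) |
| either | $m\ge k-1$ | $m+3$ nodes, Eq. (D2) | Eq. (10) |

The minimum in the last row is

$$
M_{\min}=e^{(m+1-k)s}\cosh s\;\big|X\sinh(s+t)\big|^{k}, \tag{10}
$$

where $s=\operatorname{arsinh}(\eta/X)$ and $t=\operatorname{arsinh}[(1+i\xi)/X]$, on the principal branch. As $X\to\infty$, Eq. (10) tends to $D^k$. Equation (7) is therefore sharp for every background order.

The first row is particularly simple for $\phi=0$. One measures at

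$$
f=f_r,\qquad f=f_r\pm\tfrac12\Delta f_r\sqrt{1+2Q_l/Q_i},
$$

and dwells at each outer frequency for $Q_l/Q_i$ times as long as at the center.

For comparison, the best possible analysis of constant-power HPD data over the full circle gives (Appendix E)

$$
M_{\rm HPD}^2=D^4+D^2d^2+d^4\qquad(m=0). \tag{11}
$$

Larger $m$ cannot lower this value. With $r=d/D<1$, the ratio of measurement times is

$$
\frac{M^2_{\rm HPD}}{D^{2k}}=
\begin{cases}
1+r^2+r^4, & \text{power budget},\\[2pt]
D^2(1+r^2+r^4)\ \ge\ 2.3, & \text{photon budget}.
\end{cases} \tag{12}
$$

At equal power, the HPD is never optimal. The ratio tends to 1 for very weak coupling and to 3 in the overcoupled limit.

At equal peak photon number, the ratio is at least 2.3 for every $Q_i$, $Q_c$ and $\phi$. It remains at least 2 even if the HPD is given a perfectly calibrated background. Both ratios would be halved in a comparison at equal time-averaged photon number, because an HPD sweep averages half its peak occupation.

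A factor of two is available with no more prior knowledge than the HPD needs, namely $f_r$ and $Q_l$. Measure at $x=-X,0,X$ with dwell times in the ratio $1:4:1$, and raise the power at the outer nodes by $1+X^2$. For $m=0$ and any $X\ge\sqrt3$, this gives $M^2\le M^2_{\rm HPD}/2$ for every resonator (Appendix E).

We next include frequency noise. Let $f_r$ fluctuate independently between readings with standard deviation $\sigma_{f_r}$, as in the white-noise model of Ref. [4]. We treat the fluctuation to first order and measure its strength by

$$
\Lambda=\left(\frac{2\sigma_{f_r}}{\sigma_0\,\Delta f_r}\right)^2 .
$$

Appendix F shows that

$$
\begin{aligned}
\text{HPD, any analysis:}&\quad M^2\ge\sqrt2\,\eta^2\Lambda^{3/4},\\
\text{power budget, } m=0:&\quad \inf M^2\sim2\eta^2\Lambda^{1/2}\quad(\Lambda\to\infty),\\
\text{photon budget, any } m\ge0:&\quad \inf M^2=D^2\quad\text{for every }\Lambda .
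\end{aligned} \tag{13}
$$

The infima are over all protocols, with no restriction on the span. The advantage over the HPD thus grows at least as $\Lambda^{1/4}$ at equal power, and at least as $\Lambda^{3/4}$ at equal photon number.

Under the photon budget, frequency noise does not change the limit at all. The reason is that jitter near resonance moves the zero along the real axis, which leaves the loss unchanged. Jitter harms only the measurement of the frequency scale, and that measurement can be made far from resonance.

## IV. Fitting Bias

Reference [4] traced a span-dependent bias to the microwave background and found empirically that the HPD suppresses it. For Eq. (9), the bias can be written exactly.

Suppose that $S=(x-z)/G(x)$ with an arbitrary smooth $G$. This form covers a shunt resonator placed between any two linear two-ports. Indeed, $1/S_{21}$ is linear in the total transfer matrix, which is affine in the resonator admittance, and that admittance is proportional to $1/(x-z)$. For $m\ge0$ and noise-free data, subtracting $z$ from Eq. (9) gives

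$$
\hat z-z=\frac{\sum_jc_jG(x_j)}{\sum_jc_j/S(x_j)} . \tag{14}
$$

The numerator is the $n$th divided difference of $G$. It vanishes when $G$ has degree at most $m+1$. **Every background of degree at most $m$ therefore cancels exactly**, whatever its size and however inaccurately the nodes were chosen.

For other backgrounds, the Hermite–Genocchi formula bounds the numerator by $\max|G^{(n)}|/n!$, with the maximum taken between the outer nodes. Consider residual delays and echoes, $b=\sum_\mu b_\mu e^{iT_\mu x}$, where $T_\mu=\pi\tau_\mu\Delta f_r$ and $|T_\mu|\le T$. Differentiating $G=(x-p)b$ gives

$$
|\hat z-z|\le\frac{T^{m+1}\left(n+T\max_j|x_j-p|\right)\sum_\mu|b_\mu|}{n!\,\left|\sum_jc_j/S(x_j)\right|}. \tag{15}
$$

The denominator is known from the data. At fixed nodes, the bias is $O(T^{m+1})$.

This protection is inexpensive. By Eq. (10), each additional background order multiplies the minimum error by exactly

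$$
e^{s}=\frac{\eta}{X}+\sqrt{1+\frac{\eta^2}{X^2}},\qquad \frac\eta X=\frac{f_r}{Q_i\,\Delta F}. \tag{16}
$$

The cost is set by the internal linewidth, so it is very small for overcoupled resonators. Wide spans are more sensitive to an uncorrected delay, and should be used with $m\ge1$ unless the delay is known.

Constant photon number removes a second source of bias. In a constant-power sweep the occupation changes with frequency, so TLS saturation and the Kerr shift give each point a different $z$ and $p$. If the occupation is the same at all nodes, so are $z$ and $p$. Below bifurcation, Eq. (9) then returns the loss at that occupation without any model of the nonlinearity. In practice, this holds to the accuracy with which the pilot sweep sets the powers.

## V. Discussion

Equation (6) accounts for two scalings observed in Ref. [4]. The error is proportional to $\sigma_n/\sqrt N$. It also grows linearly with the coupling ratio, or its inverse, away from critical coupling, since $1/(d\eta)=(Q_i+Q_c)^2/(Q_iQ_c)$ at $\phi=0$.

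As an example, take the resonator of Ref. [4], with $|Q_c|=6.730\times10^4$, $Q_i=5.181\times10^6$ and $\phi=0.668$. Then $\eta=0.0163$, $d^2=1.570$ and $D^2=1.635$. Without frequency noise, the formulas above give the values in Table II.

**Table II.** Predicted performance for the resonator of Ref. [4].

| Protocol | $M^2$ | Speedup |
|---|---|---|
| HPD, $m=0$ | 7.71 | 1 |
| three nodes, equal power, $m=0$ | 2.67 | 2.9 |
| three nodes, constant photon number, $m=0$, $X=10$ | 1.64 | 4.7 |
| six nodes, constant photon number, $m=3$, $X=10$ | 1.65 | 4.7 |

The last protocol also cancels an arbitrary cubic background. It needs about 20 dB more drive at the edges of the span than on resonance.

The single-tone method of Chen et al. [7,8] uses additional information, since it carries the coupling and background over from a high-power fit. Under that assumption it has $M=1$, and no protocol can do better (Appendix G). Our photon-budget limit is within a factor $D$ of this value with no calibration at all. For the resonator above $D=1.28$, and for a matched overcoupled resonator $D\to1$.

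The single-tone method can also be strengthened. If the complex gain changes by a fraction $\epsilon$ after calibration, it misestimates $\eta$ by up to $|\epsilon z|/d$. For the resonator above, this is up to 38% of the loss for $|\epsilon|=1\%$. Adding one detuned tone at the same photon number removes this error, with $M=1+O(1/X)$ (Appendix G).

Our results have the following limitations.

- They have not been tested by experiment or simulation.
- They assume additive noise that is independent of the drive, and readings that are long compared with the ring-up time.
- Leakage around the resonator moves the zero itself [15]. A constant leakage maps Eq. (1) to another member of the same family, so no choice of points can detect it.
- Averaging over frequency jitter shifts $\hat z$ by a term of order $(2\sigma_{f_r}/\Delta f_r)^2$, which lies beyond our first-order treatment. Jitter that is correlated between readings is not covered by Eq. (13).
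- A minimal set of nodes leaves no residuals, so the pilot sweep should also be used to check the line shape.

## VI. Conclusions

The precision of a $Q_i$ measurement is limited by how well a low-degree polynomial can be extrapolated to the transmission zero. With an unknown background, the limit is $M=D^2$ at a given drive power and $M=D$ at a given photon number. A few frequencies and a closed formula attain or approach these values.

Compared with the HPD, the optimal protocols are faster and cancel polynomial backgrounds exactly. Their advantage increases when frequency noise dominates. The derivation uses only the pole-zero form of the response, so it also applies to reflection measurements and to other linear resonators.

## Appendix A: Table of Variables

| Variable | Definition |
|---|---|
| $x$, $X$ | Detuning $2(f-f_r)/\Delta f_r$ and span ratio $\Delta F/\Delta f_r$ |
| $z=\xi+i\eta$, $p$ | Zero and pole of the transmission, with $\eta=Q_l/Q_i$ |
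| $d$, $D$ | Distances from $z$ to $i$ and to $-i$ |
| $m$, $n$ | Background order, and $n=m+2$ |
| $k$, $W$ | Budget index and noise weight $(1+x^2)^{k/2}$ |
| $\sigma_0$, $\Lambda$ | Scaled additive noise and relative strength of frequency noise |
| $w_j$, $\ell_j$ | Dwell fractions and Lagrange polynomials |
| $M$ | Error factor, Eq. (6) |

## Appendix B: The Lower Bound and Its Attainment

**Lower bound.** Let $E$ be a polynomial of degree at most $n$, with $|E|\le W$ at all allowed frequencies. Multiply it by a constant phase so that $\mathrm{Im}\,E(z)=|E(z)|$. By Eq. (5), there is a one-parameter family of models with tangent $q=E$. Along it, $\eta$ changes at the rate $|E(z)|$.

The rule that selects $(x_\nu,P_\nu)$ does not depend on the unknown parameter, so it contributes nothing to the score. The contribution of each reading has zero mean given the past, so the variances of these contributions add. The Fisher information is therefore

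$$
I=\frac1{\sigma_0^2}\,\mathbb E\sum_\nu\frac{P_\nu|E(x_\nu)|^2}{(1+x_\nu^2)^2}\le\frac N{\sigma_0^2},
$$

where the last step uses Eq. (4). The Cramér–Rao inequality, $\mathrm{Var}\,\hat\eta\ge|E(z)|^2/I$, gives

$$
M\ge|E(z)|. \tag{B1}
$$

The choice $E=(x+i)^k$ proves Eq. (7).

**Error of the estimator.** For polynomial $G$ of degree at most $m+1$, the function $1/S$ is $G(z)/(x-z)$ plus a polynomial of degree at most $m$. The divided difference annihilates the polynomial. The denominator of Eq. (9) is thus $-G(z)/\omega(z)\neq0$. The same holds for $m=-1$, because then $1/S-b=G(z)/(x-z)$.

Write the noise at node $j$ as $\delta S_j=-S'(x_j)q_j$. Then $\delta(1/S_j)=q_jG(z)/(x_j-z)^2$, and linearizing Eq. (9) gives

$$
\delta\hat z=-\frac{\omega(z)}{G(z)}\sum_jc_j(x_j-z)\,\delta(1/S_j)=\sum_j\ell_j(z)\,q_j. \tag{B2}
$$

Each quadrature of $q_j$ has variance $\sigma_0^2W(x_j)^2/(Nw_j)$. By the delta method,

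$$
M^2=\sum_j\frac{|\ell_j(z)|^2W(x_j)^2}{w_j}. \tag{B3}
$$

The Cauchy–Schwarz inequality shows that the weights (8) minimize this sum [10], giving $M=\sum_j|\ell_j(z)|W(x_j)$.

A pilot sweep of $N_0$ readings, with $N_0\to\infty$ and $N_0/N\to0$, does not change this limit. The estimator is exact for any nodes, and Eq. (B3) and the budget depend continuously on the design.

**Optimality condition.** Let $E$ be as above, and set $H(x)=(x-\bar z)E(x)$. Suppose that, for some real $\gamma$,

$$
H(x_j)=e^{i\gamma}(-1)^j\,|x_j-z|\,W(x_j),\qquad j=0,\dots,n. \tag{B4}
$$

The sign of $c_j$ is $(-1)^j$, so

$$
\ell_j(z)E(x_j)=-e^{i\gamma}\omega(z)\,\frac{|c_j|\,W(x_j)}{|x_j-z|}.
$$

These terms all have the same phase. Lagrange interpolation then gives $|E(z)|=\sum_j|\ell_j(z)|W(x_j)$. The protocol attains the lower bound (B1), and is optimal. It remains to exhibit $E$ and nodes that satisfy Eq. (B4).

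## Appendix C: Protocols with Two or Three Frequencies

**Power budget, $m=0$.** Take $E=(x+i)^2$, so that $|E|=W$ on the real line. Then

$$
\mathrm{Re}\,H=(x^2-1)(x-\xi)-2\eta x,\qquad \mathrm{Im}\,H=\eta(x^2-1)+2x(x-\xi).
$$

The cubic $\mathrm{Re}\,H$ equals $2\eta$ at $x=-1$ and $-2\eta$ at $x=1$. It therefore has one root in each of $(1,\infty)$, $(-1,1)$ and $(-\infty,-1)$. At these roots $\mathrm{Im}\,H=\eta(x^2+1)^2/(x^2-1)$, which alternates in sign. Equation (B4) holds, and $M=|E(z)|=D^2$.

**Photon budget, $m=-1$.** Take $E=x+i$. Then $\mathrm{Re}\,H=x(x-\xi)-\eta$ has two roots of opposite sign. At these roots $\mathrm{Im}\,H=\eta(x+1/x)$. Equation (B4) holds, and $M=D$.

**Power budget, $m=-1$.** For $0<h<1$, let $g=\sqrt{(1-h^2)/2}$ and $E=\sqrt{2(1+h^2)}\,(x+ig)$. On the real line,

$$
W^2-|E|^2=(x^2-h^2)^2 .
$$

Thus $|E|\le W$, with equality at $\pm h$.

Between these two points, the phase of $H$ changes by the sum of the angles that $[-h,h]$ subtends at $\bar z$ and at $-ig$. This sum increases continuously with $h$, from zero to a value above $\pi$. Choose the $h$ at which it equals $\pi$. Equation (B4) then holds, and

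$$
M=\sqrt{2(1+h^2)}\;|z+ig| . \tag{C1}
$$

## Appendix D: Protocols for a Finite Span

Assume $n\ge k+1$. The extremal problem below is of the weighted type studied in Ref. [13]. We derive its solution directly, because we need the nodes as well as the extremal value.

Put $x=\xi+\frac X2(u+u^{-1})$. The allowed frequencies correspond to $u=e^{i\vartheta}$ with $0\le\vartheta\le\pi$. Let $\rho=e^{-s}$ and $\beta=-ie^{-t}$, both of modulus less than one. The points $u=-i\rho$ and $u=\beta$ map to $x=z$ and $x=i$, respectively. Define the real polynomial

$$
R(u)=\frac{X}{2\rho}\,(1+\rho^2u^2)\left[\frac{X}{2|\beta|}(1-\beta u)(1-\bar\beta u)\right]^k. \tag{D1}
$$

We have $x-i=-\frac X{2\beta}(1-\beta u)(1-\beta/u)$, and the same identity holds for $x-z$ with $-i\rho$ in place of $\beta$. Hence $|R|=|x-z|\,W(x)$ on the unit circle.

The polynomial $R$ has no zeros in the closed unit disk and is positive on $[-1,1]$. Its continuous argument therefore vanishes at $u=\pm1$. It follows that $\Phi(\vartheta)=n\vartheta-\arg R(e^{i\vartheta})$ runs from $0$ to $n\pi$. We can choose $0=\vartheta_0<\dots<\vartheta_n=\pi$ and nodes with

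$$
\Phi(\vartheta_j)=j\pi,\qquad x_j=\xi+X\cos\vartheta_j. \tag{D2}
$$

Now let $F(u)=u^{-n}R(u)$, and define

$$
U=\frac{F(u)+F(1/u)}2,\qquad V=\frac{(u-1/u)\,[F(u)-F(1/u)]}4,\qquad H=U+\frac{iV}{\cosh s}.
$$

The powers of $u$ in $F$ range from $-n$ to $2k+2-n\le n$. Both $U$ and $V$ are invariant under $u\to1/u$. They are therefore real polynomials in $x$, of degrees at most $n$ and $n+1$. On the unit circle,

$$
H=|R|\left(\cos\Phi+i\,\frac{\sin\vartheta}{\cosh s}\,\sin\Phi\right).
$$

So $|H|\le|x-z|W$ throughout the span, and $H(x_j)=(-1)^j|x_j-z|W(x_j)$. The nodes are roots of $V$, so they are unique and depend continuously on the parameters.

At $u=-i\rho$ we have $F(1/u)=0$ and $u-1/u=-2i\cosh s$. Consequently,

$$
U(z)=\frac{iV(z)}{\cosh s}=\frac{F(-i\rho)}2 .
$$

Because $U$ and $V$ are real polynomials, this gives $H(z)=F(-i\rho)$ and $H(\bar z)=0$. Thus $E=H/(x-\bar z)$ is a polynomial of degree at most $n$. It obeys $|E|\le W$ on the span and satisfies Eq. (B4). The nodes (D2) are optimal, with $M=|F(-i\rho)|/(2\eta)$.

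Finally, at $u=-i\rho$ the factor preceding the bracket in Eq. (D1) equals $2\eta\rho\cosh s$. The bracket has modulus

$$
\frac{X\,|1+\rho^2\beta^2|}{2|\beta|}=\rho\,|X\sinh(s+t)| .
$$

Hence $M=\rho^{\,k+1-n}\cosh s\,|X\sinh(s+t)|^k$, which is Eq. (10).

## Appendix E: Comparison with the HPD

For a fixed design at unit power, the Cramér–Rao bound is

$$
M^2=\max_q\frac{|q(z)|^2}{\left\langle|q|^2/(1+x^2)^2\right\rangle}=\sum_j|e_j(z)|^2 .
$$

The brackets denote an average over the design, and the $e_j$ are an orthonormal basis for the norm in the denominator.

The HPD has $x=\tan(\theta/2)$, with $N\ge3$ equally spaced angles around the circle. Since $(x-i)/(x+i)=-e^{i\theta}$, the polynomials $(x+i)^2$, $(x+i)(x-i)$ and $(x-i)^2$ are orthonormal. Evaluating them at $z$ gives Eq. (11).

To prove the inequality in Eq. (12), note first that the triangle inequality gives $D(1+r)=D+d\ge2$. Next, $r^4\ge0.6r^2-0.09$, so

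$$
1+r^2+r^4-0.575(1+r)^2\ \ge\ 1.025r^2-1.15r+0.335\ >\ 0 .
$$

The last quadratic has negative discriminant. Therefore $D^2(1+r^2+r^4)\ge4\times0.575=2.3$.

For a calibrated background, $1$ and $x$ are orthogonal, with squared norms $3/8$ and $1/8$. By the Cauchy–Schwarz inequality,

$$
M^2_{\rm HPD}=\tfrac83(1+3|z|^2)\ge2(1+|z|)^2\ge2D^2\qquad(m=-1).
$$

For the $1:4:1$ protocol, the Lagrange polynomials are $1-z^2/X^2$ at the center and $z(z\pm X)/(2X^2)$ at the outer nodes. Equation (B3) gives

$$
2M^2=3+6|z|^2+\frac{12}{X^2}\,\eta^2+\left(\frac6{X^2}+\frac9{X^4}\right)|z|^4 .
$$

Using $D^2=1+|z|^2+2\eta$ and $d^2=1+|z|^2-2\eta$, Eq. (11) becomes

$$
M^2_{\rm HPD}=3+6|z|^2+4\eta^2+3|z|^4 .
$$

For $X^2\ge3$, the first expression is at most the second, term by term.

## Appendix F: Frequency Noise

A shift of $f_r$ moves $z$ and $p$ by the same real amount. To first order, it adds real noise of variance $\Lambda\sigma_0^2$ to each reading of $q$. We take this noise to be Gaussian, with its covariance fixed at the operating point.

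With $v=(1+x^2)^2/P$, the information per reading in the direction $q$ is

$$
\frac1{\sigma_0^2}\left[\frac{(\mathrm{Im}\,q)^2}{v}+\frac{(\mathrm{Re}\,q)^2}{v+\Lambda}\right]. \tag{F1}
$$

This is no larger than at $\Lambda=0$, so Eq. (7) still holds. For the estimator (9), Eq. (B2) gives

$$
M=\sum_j\sqrt{|\ell_j(z)|^2W(x_j)^2+\Lambda\,[\mathrm{Im}\,\ell_j(z)]^2}, \tag{F2}
$$

when the dwell times are proportional to the terms of this sum.

**HPD.** Take $q=x$, for which $\mathrm{Im}\,q(z)=\eta$. At large $N$, the HPD has density $1/[\pi(1+x^2)]$. Its information per reading, in units of $\sigma_0^{-2}$, is

$$
\frac1\pi\int_{-\infty}^{\infty}\frac{x^2\,dx}{(1+x^2)\,[(1+x^2)^2+\Lambda]}\le\frac1\pi\int_{-\infty}^{\infty}\frac{dx}{x^4+\Lambda}=\frac{\Lambda^{-3/4}}{\sqrt2}.
$$

This proves the first line of Eq. (13).

**Power budget.** For the same $q$, the bracket in Eq. (F1) is at most

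$$
\frac{x^2}{x^4/P+\Lambda}\le\frac{\sqrt P}{2\sqrt\Lambda}.
$$

Equation (4) and the Cauchy–Schwarz inequality give $\mathbb E\sum_\nu\sqrt{P_\nu}\le N$. Every protocol therefore has $M^2\ge2\eta^2\sqrt\Lambda$.

To attain this bound asymptotically, use the nodes $\xi$ and $\xi\pm h$ with $h=\Lambda^{1/4}$. The central Lagrange coefficient is the real number $1+\eta^2/h^2$, so it contributes $O(1)$ to Eq. (F2). The outer coefficients are $(-\eta^2\pm i\eta h)/(2h^2)$, and each contributes $(\eta h/\sqrt2)[1+o(1)]$. Hence $M^2\sim2\eta^2\sqrt\Lambda$.

**Photon budget.** Let $x_*=\xi/(1+\eta)$, the point where the segment from $-i$ to $z$ crosses the real axis. Use the nodes $x_*$, $x_*+h$, and $x_*+jh^2$ for $j=2,\dots,n$. As $h\to\infty$, their Lagrange coefficients at $z$ are, respectively,

$$
1+O(h^{-1}),\qquad \frac{z-x_*}{h}\left[1+O(h^{-1})\right],\qquad O(h^{-3}).
$$

The corresponding values of $W$ are $|x_*+i|$, $h+O(1)$ and $O(h^2)$. All the imaginary parts in Eq. (F2) tend to zero. Therefore

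$$
M\to|x_*+i|+|z-x_*|=D ,
$$

which together with Eq. (7) proves the last line of Eq. (13).

For $\phi=0$ and $m=0$, the nodes $0$ and $\pm X$ already suffice. They give

$$
M=1+\frac{\eta^2}{X^2}+\frac{\eta}{X^2}\sqrt{(X^2+1)(X^2+\eta^2)+\Lambda X^2},
$$

which is close to $D=1+\eta$ once $X^2\gg1+\Lambda$.

## Appendix G: Measurements with Calibrated Coupling

Suppose that $z-p$ and the background are known, and neglect frequency noise. Then $q=\delta z$ is constant. Equation (B1) with $E=1$ gives $M\ge1$, and a single tone at $x=0$ attains it.

If the complex gain also changes by an unknown fraction $\epsilon$, then

$$
q(x)=\delta z-\epsilon\,\frac{\psi(x)}{z-i},\qquad \psi(x)=(x-z)(x-i).
$$

A single tone at $x=0$ mistakes the second term for a shift of the zero, of magnitude $|\epsilon z|/d$. Two tones, at $0$ and $X$, eliminate it:

$$
\delta z=\frac{\psi(X)\,q(0)-\psi(0)\,q(X)}{\psi(X)-\psi(0)} .
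$$

At constant photon number and with optimal dwell times, the argument leading to Eq. (B3) gives

$$
M=\sqrt{1+X^{-2}}\;\frac{|X-z|+|z|}{|X-z-i|}=1+O(1/X).
$$
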